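# An elementary proof of the inf-convolution formula for the Γ-divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\Gamma$-divergence of Dupuis and Mao is obtained by restricting the test functions in the variational formula for relative entropy. It equals the inf-convolution of relative entropy and a transport-type cost. We give a short direct proof of this fact, which constructs the minimizing measure from one inequality, the completeness of $L^2$ and Fatou's lemma. The proof applies to every nonempty convex class of bounded measurable test functions on any measurable space.

## 1. Introduction

Relative entropy $R(\mu\Vert\nu)$ is a standard measure of the error made when one probabilistic model is replaced by another. It is infinite unless $\mu\ll\nu$, so it cannot compare, for instance, an empirical measure with a density. Dupuis and Mao [6] and Mao [10] remove this restriction by keeping only a class $\Gamma$ of test functions in the Donsker–Varadhan formula:

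$$G_\Gamma(\mu\Vert\nu)\doteq\sup_{g\in\Gamma}\left\{\int_S g\,d\mu-\log\int_S e^g\,d\nu\right\}.$$

Their main theorem [10, Theorem 2.4] states that for admissible $\Gamma$,

$$G_\Gamma(\mu\Vert\nu)=\inf_{\gamma\in\mathcal P(S)}\left\{R(\gamma\Vert\nu)+W_\Gamma(\mu-\gamma)\right\},\tag{1.1}$$

where $W_\Gamma(\eta)\doteq\sup_{g\in\Gamma}\int_S g\,d\eta$. For Lipschitz classes, $W_\Gamma$ is an optimal transport cost.

The proofs of (1.1) known to us rest on an abstract duality theorem. The one in [6, 10] puts a weak topology on the bounded continuous functions and applies the theorem on the convex conjugate of a sum. It identifies one conjugate through the Donsker–Varadhan formula for signed measures, and removes a lower semicontinuous hull using compactness of the level sets of $R$. Birrell et al. [1] treat $f$-divergences in the same framework.

A second route is through minimax theory. Liu and Chaudhuri [9] obtain a version of (1.1), with the infimum over finitely additive measures, from the Fenchel–Moreau, Banach–Alaoglu and Ky Fan theorems. See also [7] for compact spaces and [8] for a recent use of the minimax argument. This route can be written briefly, but the exchange of supremum and infimum that it quotes is the substance of (1.1), and it still needs a topology and a compactness theorem.

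The proof given here uses no separation or minimax theorem, no compactness, no topology on $S$, and no variational formula for relative entropy. We take a maximizing sequence $g_n$ in the definition of $G_\Gamma$ and normalize $e^{g_n}$ to a probability density. Convexity of $\Gamma$ gives one inequality for such densities, with a parameter $t\in(0,1)$. At $t=1/2$ it shows that the densities converge, and as $t\to0$ it shows that their limit attains the infimum in (1.1). The idea of making near-optimal densities converge in this way comes from the work of Csiszár [2] and Csiszár and Matúš [3, 4, 5] on information projections.

Section 2 contains the complete proof, followed by uniqueness of the optimizer. Section 3 explains what is owed to [2]–[5]. Section 4 gives two examples that clarify the argument and its hypothesis.

## 2. Formulation and Proof of the Inf-convolution Formula

Let $(S,\mathcal B)$ be a measurable space. We write $\mathcal P(S)$ for the probability measures on it, $\mathcal M(S)$ for the finite signed measures, and $M_b(S)$ for the bounded measurable real functions.

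### 2.1. Definitions and statement

For $\gamma,\nu\in\mathcal P(S)$, set $R(\gamma\Vert\nu)\doteq\int_S p\log p\,d\nu$ if $d\gamma=p\,d\nu$, and $R(\gamma\Vert\nu)\doteq\infty$ if $\gamma\not\ll\nu$. Here $0\log0=0$. The integral is well defined because $p\log p$ is bounded below. The quantities $G_\Gamma$ and $W_\Gamma$ are defined as in the Introduction.

**Theorem 2.1.** *Let $\Gamma\subset M_b(S)$ be nonempty and convex. For all $\mu\in\mathcal M(S)$ and $\nu\in\mathcal P(S)$,*

$$G_\Gamma(\mu\Vert\nu)=\inf_{\gamma\in\mathcal P(S)}\left\{R(\gamma\Vert\nu)+W_\Gamma(\mu-\gamma)\right\}$$

*in $(-\infty,\infty]$, and the infimum is attained.*

**Remark 2.2.** In [10], $S$ is Polish, and an admissible $\Gamma$ is a convex, weakly closed, symmetric, measure determining set of bounded continuous functions that contains the constants. Such a set is nonempty and convex. Theorem 2.1 therefore contains [10, Theorem 2.4] in full, including signed $\mu$ and infinite values.

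### 2.2. Proof of the formula

Fix $\Gamma,\mu,\nu$ and write $G\doteq G_\Gamma(\mu\Vert\nu)$. For $g\in\Gamma$ let

$$J(g)\doteq\int_S g\,d\mu-\log\int_S e^g\,d\nu,\qquad p_g\doteq\frac{e^g}{\int_S e^g\,d\nu},$$

so that $G=\sup_\Gamma J$. For $a\ge0$, $b>0$ and $0<t<1$ let

$$\varphi_t(a,b)\doteq(1-t)a+tb-a^{1-t}b^t.$$

This is nonnegative by the inequality of arithmetic and geometric means. Moreover,

$$2\varphi_{1/2}(a,b)=(\sqrt a-\sqrt b)^2,\qquad \lim_{t\downarrow0}\frac{\varphi_t(a,b)}{t}=\varphi(a,b)\doteq a\log\frac ab-a+b.\tag{2.1}$$

For $a>0$ the limit is a derivative at $t=0$, and for $a=0$ the quotient equals $b$. In particular $\varphi\ge0$.

**Lemma 2.3.** *Suppose $G<\infty$, and put $\Delta(g)\doteq G-J(g)$. For $g,h\in\Gamma$ and $0<t<1$,*

$$\int_S\varphi_t(p_g,p_h)\,d\nu\le(1-t)\Delta(g)+t\Delta(h).\tag{2.2}$$

*Proof.* The function $k=(1-t)g+th$ belongs to $\Gamma$, so $J(k)\le G$. Using $1-x\le-\log x$ and the linearity of $g\mapsto\int_S g\,d\mu$,

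$$\begin{aligned}
\int_S\varphi_t(p_g,p_h)\,d\nu&=1-\int_S p_g^{1-t}p_h^t\,d\nu\\
&\le-\log\int_S p_g^{1-t}p_h^t\,d\nu\\
&=(1-t)\log\int_S e^g\,d\nu+t\log\int_S e^h\,d\nu-\log\int_S e^k\,d\nu\\
&=J(k)-(1-t)J(g)-tJ(h)\\
&\le(1-t)\Delta(g)+t\Delta(h).\qquad\square
\end{aligned}$$

*Proof of Theorem 2.1.* Let $\gamma\in\mathcal P(S)$ have density $p$ with respect to $\nu$, and let $h\in\Gamma$. Substituting $\log p_h=h-\log\int_S e^h\,d\nu$ in the definition of $\varphi$ gives

$$R(\gamma\Vert\nu)+\int_S h\,d(\mu-\gamma)=J(h)+\int_S\varphi(p,p_h)\,d\nu.\tag{2.3}$$

Since $h$ is bounded, this also holds when $R(\gamma\Vert\nu)=\infty$. Using $\varphi\ge0$ and taking the supremum over $h$, we get

$$R(\gamma\Vert\nu)+W_\Gamma(\mu-\gamma)\ge G.$$

The same bound is trivial when $\gamma\not\ll\nu$. This proves the theorem if $G=\infty$. If $G<\infty$, it remains to find one measure that satisfies the reverse inequality.

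Choose $g_n\in\Gamma$ with $\Delta(g_n)\to0$. By (2.2) with $t=1/2$,

$$\int_S\left(\sqrt{p_{g_n}}-\sqrt{p_{g_m}}\right)^2d\nu\le\Delta(g_n)+\Delta(g_m).$$

Hence the unit vectors $\sqrt{p_{g_n}}$ converge in $L^2(\nu)$ to a unit vector, whose square $p^*$ is a probability density. After passing to a subsequence, $p_{g_n}\to p^*$ $\nu$-a.s. Define $\gamma^*\in\mathcal P(S)$ by $d\gamma^*=p^*d\nu$.

Fix $h\in\Gamma$ and $t\in(0,1)$, and take $g=g_n$ in (2.2). Since $\varphi_t$ is continuous and nonnegative, Fatou's lemma gives

$$\int_S\varphi_t(p^*,p_h)\,d\nu\le t\Delta(h).$$

Divide by $t$ and let $t\downarrow0$ along a sequence. By (2.1) and Fatou's lemma again,

$$\int_S\varphi(p^*,p_h)\,d\nu\le\Delta(h).\tag{2.4}$$

Inserting this in (2.3) yields

$$R(\gamma^*\Vert\nu)+\int_S h\,d(\mu-\gamma^*)\le J(h)+\Delta(h)=G.$$

The measure $\gamma^*$ does not depend on $h$. Taking the supremum over $h\in\Gamma$ gives $R(\gamma^*\Vert\nu)+W_\Gamma(\mu-\gamma^*)\le G$. $\square$

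### 2.3. Properties of the optimizer

For Lipschitz classes, existence and uniqueness of the optimizer are proved in [10, Section 3] by a separate argument using compactness and strict convexity. Here existence is part of Theorem 2.1, and uniqueness follows from (2.3). For $h\in\Gamma$ define $\gamma_h\in\mathcal P(S)$ by $d\gamma_h=p_h\,d\nu$. The last integral in (2.3) is then $R(\gamma\Vert\gamma_h)$.

**Corollary 2.4.** *In the setting of Theorem 2.1, suppose $G<\infty$. Then $\gamma^*$ is the only optimizer, and for every $h\in\Gamma$,*

$$\int_S\left(\sqrt{p^*}-\sqrt{p_h}\right)^2d\nu\le R(\gamma^*\Vert\gamma_h)\le G-J(h).\tag{2.5}$$

*In particular, if $h\in\Gamma$ attains the supremum defining $G$, then $\gamma^*=\gamma_h$.*

*Proof.* For $a>0$, the inequality $-\log x\ge1-x$ at $x=\sqrt{b/a}$ gives $\varphi(a,b)\ge(\sqrt a-\sqrt b)^2$. For $a=0$ the two sides are equal. Together with (2.4), this proves (2.5).

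Any optimizer has finite relative entropy, and hence has a density $p$. By (2.3) it satisfies $\int_S\varphi(p,p_h)\,d\nu\le\Delta(h)$ for all $h\in\Gamma$. Taking $h=g_n$ shows that $\sqrt{p_{g_n}}\to\sqrt p$ in $L^2(\nu)$, so $p=p^*$ $\nu$-a.s. $\square$

## 3. Connection with Information Projections

No result mentioned in this section was used above, but these works are the source of the method.

Csiszár [2] constructed entropy minimizers over convex sets by using a parallelogram identity to show that minimizing sequences are Cauchy. Csiszár and Matúš [3] treated minimization in the second argument of $R$ over a log-convex family $\mathcal E$, that is, a family closed under normalized weighted geometric means. They showed that if $\mu\in\mathcal P(S)$ and $\inf_{\theta\in\mathcal E}R(\mu\Vert\theta)<\infty$, then some probability measure $\gamma^*$ satisfies

$$R(\mu\Vert\gamma)\ge\inf_{\theta\in\mathcal E}R(\mu\Vert\theta)+R(\gamma^*\Vert\gamma)\qquad\text{for all }\gamma\in\mathcal E.\tag{3.1}$$

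The family $\{\gamma_h:h\in\Gamma\}$ is log-convex. If $\mu\in\mathcal P(S)$ and $R(\mu\Vert\nu)<\infty$, then (2.3) with $\gamma=\mu$ gives $J(h)=R(\mu\Vert\nu)-R(\mu\Vert\gamma_h)$. In that case (2.4) is exactly (3.1) for this family, and our use of geometric means follows theirs. Versions stated in terms of the dual objective appear in [4] for finite dimensional exponential families, and in [5] for general integral functionals with finitely many moment constraints.

In the situations for which the $\Gamma$-divergence was designed, $\Gamma$ is infinite dimensional and $R(\mu\Vert\gamma_h)=\infty$ for every $h$, so these statements do not apply as they stand. The contribution of this note is to observe that the argument needs only $G<\infty$, and that through (2.3) its conclusion is the inf-convolution formula.

## 4. Examples

In both examples $S=\{0,1\}$ and $\nu$ is uniform. The first shows why the proof passes to the limit before taking the supremum over $h$.

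**Example 1.** Let $\mu=\delta_0$, and let $\Gamma$ consist of all functions on $S$. Then

$$J(g)=\log2-\log\left(1+e^{g(1)-g(0)}\right),$$

so $G=\log 2$ and the supremum is not attained. Since $W_\Gamma(\mu-\gamma)=\infty$ unless $\gamma=\mu$, every $\gamma_g$ has infinite cost in (1.1). Nevertheless, along any maximizing sequence the measures $\gamma_{g_n}$ converge to $\gamma^*=\delta_0$, whose cost is $\log2$.

The second example shows that convexity cannot be dropped.

**Example 2.** Let $\mu=\nu$ and $\Gamma=\{g,-g\}$, where $g(0)=1$ and $g(1)=-1$. Then $G=-\log\cosh1<0$. On the other hand $W_\Gamma(\eta)=\left|\int_S g\,d\eta\right|\ge0$, so the infimum in (1.1) equals $0$, attained at $\gamma=\nu$.
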